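\documentclass[letterpaper, 12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bond}{\mathrm{Bo}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\n}{\mathbf{\hat{n}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The Isoperimetric Sloshing Problem \\ without the Shallow-Water Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
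\keywords{fluid sloshing, surface tension, isoperimetric inequality, free boundary problem}
\subjclass[2020]{49Q10, 35P15, 35R35, 76B45}

\begin{abstract}
We study Troesch's problem of finding the container, with given free surface and volume, whose fundamental sloshing frequency is largest. The known solutions use the shallow-water approximation. We work with the full linear potential flow and allow any Bond number, with a free contact line. For canals lying beneath their free surface, we solve the problem for every cross-sectional area. There is exactly one maximizer among all Lipschitz cross-sections. It is symmetric and convex, and its bottom is an analytic curve along which the fluid speed is constant. In three dimensions, we prove a sharp inequality of Szeg\H{o}--Weinberger type in which only the area of the free surface and the volume are prescribed. When the scaled volume is below an absolute constant, a maximizer exists among containers of arbitrary shape and topology, is unique up to translation, and is axisymmetric. Troesch's parabola and paraboloid are recovered as the volume tends to zero.
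\end{abstract}

\maketitle

\section{Introduction}
A liquid in a partly filled tank responds strongly to forcing near its lowest natural frequency. One way to protect a vehicle from this resonance is to shape the tank so that the frequency is high. Deepening the tank raises the frequency but costs volume. It is therefore natural to ask how a given volume should be distributed beneath a given free surface.

Troesch \cite{Troesch} answered this question in 1965 for symmetric containers, using shallow-water theory and neglecting surface tension. Tan, Hohenegger, and Osting \cite[Section 6]{THO} asked for an extension that addresses both of these assumptions. In this paper, we find exact optimal containers for the sloshing problem of \cite{THO}, with surface tension and without the shallow-water approximation.

\subsection{Sloshing problem with surface tension.}
We use dimensionless coordinates $(x,z)\in\R^2$ for the cross-section of a canal and $(x,y,z)\in\R^3$ for a tank. A \emph{container} is a bounded Lipschitz domain $\D\subset\{z<0\}$ together with a \emph{free surface} $\F\subset\partial\D$, which is a nonempty open Lipschitz subset of $\{z=0\}$. The remaining boundary $\B=\partial\D\setminus\bar\F$ is rigid. Overhanging walls, lids, and submerged obstacles are allowed.

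Let $\tau=1/\bond\in[0,\infty)$ be the reciprocal of the Bond number. Small oscillations with frequency $\omega$, velocity potential $\Phi$, and surface elevation $\omega\xi$ satisfy
\begin{subequations}\label{eq:slosh}
\begin{alignat}{2}
\Delta\Phi&=0 &&\qquad\text{in }\D,\\
\partial_\n\Phi&=0 &&\qquad\text{on }\B,\\
\Phi_z&=\lambda\xi &&\qquad\text{on }\F,\\
\xi-\tau\Delta_\F\xi&=\Phi &&\qquad\text{on }\F,\\
\tau\,\partial_\n\xi&=0 &&\qquad\text{on }\partial\F,
\end{alignat}
\end{subequations}
where $\lambda=\omega^2$. Solutions are understood in the weak sense. For $\tau=0$ this is the mixed Steklov--Neumann problem.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\F)$ and put
\[ S[\xi]=\int_\F\big(\xi^2+\tau|\nabla_\F\xi|^2\big). \]
We call $\xi$ \emph{admissible} if $\int_\F\xi=0$ and $\xi\in H^1(\F)$; when $\tau=0$, we replace $H^1(\F)$ by $L^2(\F)$. The variational principle \cite[Theorem 1.1]{THO}, optimized over the relative size of $\Phi$ and $\xi$, gives the fundamental eigenvalue as
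\begin{equation}\label{eq:VF}
\lambda(\D)=\inf\left\{\frac{S[\xi]\int_\D|\nabla\Phi|^2}{\langle\Phi,\xi\rangle^2}\colon \Phi\in H^1(\D),\ \xi\text{ admissible},\ \langle\Phi,\xi\rangle\ne0\right\}.
\end{equation}
Equivalently, $\lambda(\D)$ is the largest $\lambda$ such that
\begin{equation}\label{eq:VF2}
\int_\D|\nabla\Phi|^2\ge\lambda\big(2\langle\Phi,\xi\rangle-S[\xi]\big)\quad\text{for all $\Phi\in H^1(\D)$ and all admissible $\xi$.}
\end{equation}
In particular, enlarging $\D$ with $\F$ fixed does not decrease $\lambda(\D)$. The \emph{isoperimetric sloshing problem} is to maximize $\lambda(\D)$ for a given volume $|\D|$.

\subsection{Shallow containers and related results.}
Shallow-water theory takes $\Phi$ to be independent of $z$. In this model, with $\tau=0$, Troesch \cite{Troesch} showed that $\lambda\le3A/2$ for symmetric canals of width $2$ and area $A$, and that $\lambda\le4V/\pi$ for axisymmetric containers of radius $1$ and volume $V$. Equality holds for a parabola and a paraboloid, respectively. Tan, Hohenegger, and Osting \cite{THO2} later included surface tension, with a pinned contact line, still in the shallow model. For the full problem with $\tau=0$, Kuznetsov \cite{Kuznetsov} obtained sharp bounds for containers with vertical walls. These do not involve the volume, and their extremal containers are infinitely deep. Kozlov and Kuznetsov \cite{KK} showed that, for a half-space under a rigid lid, the disc is not the best free surface of a given area. We know of no earlier solution of the volume-constrained problem for \eqref{eq:slosh}, even when $\tau=0$.

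In the shallow model the optimal potential is linear, and the depth is then found by integration. In the full problem one meets a free boundary problem of Bernoulli type, with data that depend on the unknown eigenfunction. Even the existence of a maximizer is in doubt. In related design problems, optimizing sequences often develop microstructure and no optimal set exists \cite{KS,Casado}.

\subsection{Main results.}
Our first theorem concerns canals. Put
\[ \lambda_\infty=\frac\pi2\Big(1+\frac{\pi^2\tau}4\Big). \]
By separation of variables, the rectangle $(-1,1)\times(-H,0)$ has fundamental eigenvalue $\lambda_\infty\tanh(\pi H/2)$.

\begin{theorem}\label{thm:canal}
Let $\tau\ge0$, $A>0$, and $\F=(-1,1)$. Among all containers $\D\subset\F\times(-\infty,0)$ with free surface $\F$ and $|\D|\le A$, exactly one maximizes $\lambda(\D)$. It has area $A$ and the form
\[ \D_A=\{(x,z)\colon |x|<1,\ -h_A(x)<z<0\}, \]
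where $h_A$ is even, continuous on $[-1,1]$, and real analytic with $h_A''<0$ on $(-1,1)$. Moreover:
\begin{itemize}
\item[(a)] $\D_A$ has a fundamental mode whose speed $|\nabla\Phi|$ is constant on the bottom $z=-h_A(x)$ and strictly larger in the fluid.
\item[(b)] The maximum $\Lambda(A)=\lambda(\D_A)$ is strictly increasing and concave in $A$, and
\begin{equation}\label{eq:bounds}
\lambda_\infty\tanh(\pi A/4)\le\Lambda(A)\le\lambda_\infty\tanh(\pi A/2).
\end{equation}
\item[(c)] If $h_A(1)=0$, then $\D_A$ remains the unique maximizer when the restriction $\D\subset\F\times(-\infty,0)$ is dropped.
\item[(d)] If $A\le1/3$, then $h_A(1)=0$. There is an absolute constant $A_1$ such that $h_A(1)>0$ for $A\ge A_1$; in this case the optimal canal has vertical side walls.
\end{itemize}
\end{theorem}

This also solves the three-dimensional problem, at every volume, beneath a narrow rectangle.

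\begin{corollary}\label{cor:trough}
Let $\tau\ge0$, $A>0$, and $\F=(-1,1)\times(0,l)$ with $0<l\le2/3$. Among all containers $\D\subset\F\times(-\infty,0)$ with free surface $\F$ and $|\D|\le Al$, the trough with cross-section $\D_A$ is the unique maximizer of $\lambda(\D)$.
\end{corollary}

In our second theorem, the shape of the free surface is also unknown. Scaling lengths changes only $\tau$, so we may normalize its area to be $\pi$. We write $(r,\theta,z)$ for cylindrical coordinates.

\begin{theorem}\label{thm:3D}
There is an absolute constant $V_0>0$ with the following property. For every $\tau\ge0$ and $0<V<V_0$, there is an axisymmetric container $\D^V=\{r<1,\ -h^V(r)<z<0\}$ of volume $V$, whose free surface is the unit disc, such that
\[ \lambda(\D)\le\lambda(\D^V)\quad\text{for every container $\D\subset\R^3$ with $|\F|=\pi$ and $|\D|\le V$.} \]
Equality holds only for horizontal translates of $\D^V$. This container has fundamental modes $\Phi_1=\psi(r,z)\cos\theta$ and $\Phi_2=\psi(r,z)\sin\theta$ for which $|\nabla\Phi_1|^2+|\nabla\Phi_2|^2$ is constant on the bottom.
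\end{theorem}

The inequality in Theorem \ref{thm:3D} is exact, and the competitors need not be shallow. We do not compute $V_0$, and we do not settle the axisymmetric problem for larger volumes.

\begin{remark}
For $\tau>0$, the physical derivation of \eqref{eq:slosh} in \cite{THO} assumes that the wall is vertical at the contact line. Our bounds remain sharp in that class. Indeed, replace an optimal depth $h$ by $sh+\delta$, where $s<1$ and $\delta>0$ preserves the volume. By domain monotonicity and a vertical change of variable in \eqref{eq:VF}, the new eigenvalue is at least $s$ times the optimal one.
\end{remark}

Optimality is proved by extending the fundamental modes beyond the fluid so that the container becomes a superlevel set of their kinetic energy density. This kind of sufficient condition is classical in optimal design \cite{CM,KS}; in the shallow model it is met by Troesch's linear potential. The main work is to construct containers that satisfy it. For canals, we minimize the Alt--Caffarelli functional \cite{AC} of the stream function over convex domains, and then maximize over concave boundary data. Convex Bernoulli problems with other data are treated in \cite{HS,LP}. Stream functions are used to study the fundamental sloshing mode in \cite{KKM,KuK}, and Lemma \ref{lem:cone} below is a version, with surface tension, of the monotonicity result in \cite{KuK}. In three dimensions, we use a fixed-point argument for the vertical velocity, followed by Weinberger's method \cite{Weinberger} to compare different free surfaces.

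\subsection{Outline.}
Section \ref{sec:prelim} contains the sufficient condition for optimality and other preparatory results. We prove Theorem \ref{thm:canal} and Corollary \ref{cor:trough} in Section \ref{sec:canal}, and Theorem \ref{thm:3D} in Section \ref{sec:3D}. In Section \ref{sec:asymp}, we recover Troesch's shapes in the limit of small volume. Section \ref{sec:disc} lists the cases that remain open.

\section{Preliminary results}\label{sec:prelim}

\subsection{Calibrated containers.}
Let $Q$ be either $\F\times(-\infty,0)$ or the half-space $\{z<0\}$.

\begin{definition}
A container $\D_*\subset Q$ with free surface $\F$ is \emph{calibrated in $Q$} if there are a constant $c>0$ and finitely many solutions $(\Phi_j,\xi_j)$ of \eqref{eq:slosh} on $\D_*$, with $\lambda=\lambda(\D_*)$, such that the following holds. Each $\Phi_j$ has an extension to $Q$ that is $H^1$ on bounded open subsets, and $e=\sum_j|\nabla\Phi_j|^2$ satisfies
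\[ e>c\ \text{ a.e.\ in }\D_*,\qquad e\le c\ \text{ a.e.\ in }Q\setminus\D_*. \]
\end{definition}

\begin{lemma}\label{lem:calib}
Let $\D_*$ be calibrated in $Q$ and put $N=\sum_jS[\xi_j]>0$. Every container $\D\subset Q$ with free surface $\F$ satisfies
\begin{equation}\label{eq:calib}
N\lambda(\D)\le\int_\D e\le N\lambda(\D_*)+c\big(|\D|-|\D_*|\big)-\int_{\D_*\setminus\D}(e-c).
\end{equation}
The second inequality holds whatever the free surface of $\D$. In particular, $\D_*$ is the unique maximizer of $\lambda$ among containers in $Q$ with free surface $\F$ and volume at most $|\D_*|$.
\end{lemma}
\begin{proof}
Testing \eqref{eq:slosh} with $(\Phi_j,\xi_j)$ gives $\langle\Phi_j,\xi_j\rangle=S[\xi_j]$ and $\int_{\D_*}e=N\lambda(\D_*)$. The first inequality follows by summing \eqref{eq:VF2} on $\D$ over $j$. The second is a rearrangement of $\int_\D(e-c)\le\int_{\D\cap\D_*}(e-c)$. If $|\D|\le|\D_*|$ and $\lambda(\D)\ge\lambda(\D_*)$, then \eqref{eq:calib} gives $|\D_*\setminus\D|=0$. The two Lipschitz domains then agree up to a null set, so they are equal.
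\end{proof}

\begin{lemma}\label{lem:volume}
Fix $\F$ and $Q$. Suppose that, for each $\lambda$ in an open interval, there is a container calibrated in $Q$ with fundamental eigenvalue $\lambda$ and volume $v(\lambda)$. Then $v$ is strictly increasing, convex, and continuous.
\end{lemma}
\begin{proof}
By \eqref{eq:calib}, $v(\lambda')\ge v(\lambda)+(N/c)(\lambda'-\lambda)$ for all $\lambda'$, where $N$ and $c$ depend only on $\lambda$. Thus $v$ has a supporting line of positive slope at every point.
\end{proof}

\subsection{The stream function in a convex canal.}
In this subsection $\F=(-1,1)$. Let $\Adm$ be the class of canals $\D=\{|x|<1,\ -h(x)<z<0\}$ with $h$ positive and concave. These are the bounded convex open subsets of $\F\times(-\infty,0)$ whose boundary contains $\F$. Concavity gives $\sup h\le|\D|$.

For $\D\in\Adm$ and $X\in H_0^1(-1,1)$, let $\chi\in H^1(\D)\cap C(\bar\D)$ be the harmonic function with $\chi=X$ on $\F$ and $\chi=0$ on $\B$. We call it the \emph{stream function} of $X$, and write
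\[ K_\D[X]=\int_\D|\nabla\chi|^2. \]
The \emph{potential} of $X$ is the function $\Phi\in H^1(\D)$ with $\nabla\Phi=(\chi_z,-\chi_x)$ and $\int_\F\Phi=0$. Integration by parts, first for smooth $f$, gives
\begin{equation}\label{eq:flux}
\int_\D(\chi_zf_x-\chi_xf_z)=-\int_{-1}^1X'(x)f(x,0)\,dx\qquad\text{for all }f\in H^1(\D).
\end{equation}

Let $\H$ be the space of $X\in H_0^1(-1,1)$ for which $X'$ is admissible, with squared norm $P[X]=S[X']$. We use round brackets for the bilinear forms associated with $S$, $P$, and $K_\D$. Define $R_\D\colon\H\to\H$ by
\[ P(R_\D X,Y)=K_\D(X,Y)\qquad\text{for all }Y\in\H. \]
This operator is self-adjoint and positive. It is compact because $H^1(\partial\D)$ embeds compactly in $H^{1/2}(\partial\D)$. Let $\Cone\subset\H$ be the closed convex cone of concave functions.

\begin{lemma}\label{lem:cone}
Let $\D\in\Adm$ and $X\in\Cone\setminus\{0\}$.
\begin{itemize}
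\item[(a)] In $\D$ we have $0<\chi(x,z)\le X(x)$ and $\chi_z\ge0$.
\item[(b)] $R_\D X\in\Cone$.
\item[(c)] If $X=\lambda R_\D X$, then $(\Phi,-X'/\lambda)$ solves \eqref{eq:slosh} and $\lambda=\lambda(\D)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $(x,z)\mapsto X(x)$ is nonnegative and superharmonic, which gives the bounds on $\chi$. Extend $\chi$ by zero below the bottom. For $s>0$, the function $\chi(x,z-s)-\chi(x,z)$ is subharmonic in $\D$ and nonpositive on $\partial\D$. Hence $\chi_z\ge0$.

For $0\le Y\in C_c^\infty(-1,1)$, Green's formula gives
\[ K_\D(X,Y)=\lim_{\delta\downarrow0}\int\chi_z(x,-\delta)Y(x)\,dx\ge0. \]
By density, $K_\D(X,Y)\ge0$ for all nonnegative $Y\in H_0^1$. Given $0\le g\in C_c^\infty(-1,1)$, let $Y\ge0$ solve $Y-\tau Y''=g$ with $Y(\pm1)=0$. Then $Z=R_\D X$ satisfies $\int Z'g'=P(Z,Y)=K_\D(X,Y)\ge0$. So $Z$ is concave, which proves (b).

For (c), put $\xi=-X'/\lambda$. Identity \eqref{eq:flux} is the weak form of the first three equations of \eqref{eq:slosh}. Applied to $Y$, it also gives $K_\D(X,Y)=-\langle\Phi,Y'\rangle$. Hence $S(\xi,Y')=\langle\Phi,Y'\rangle$ for all $Y\in\H$. Since $\xi$ and $\Phi$ have mean zero on $\F$, this is the weak form of the last two equations.

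By \eqref{eq:flux} and the Cauchy--Schwarz inequality, $K_\D[Y]$ is the maximum of $\langle f,Y'\rangle^2/\int_\D|\nabla f|^2$ over nonconstant $f$. Thus \eqref{eq:VF} says that $\lambda(\D)=1/\|R_\D\|$. The span of $\Cone$ is dense in $\H$, so some $Y\in\Cone$ has a nonzero projection $X_1$ onto the top eigenspace of $R_\D$. By (b),
\[ X_1=\lim_{n\to\infty}(R_\D/\|R_\D\|)^nY\in\Cone. \]
Now $X_1>0$ on $(-1,1)$ and $-X''$ is a nonzero positive measure, so $P(X,X_1)\ge\int X'X_1'>0$. Therefore the eigenvectors $X$ and $X_1$ have the same eigenvalue.
\end{proof}

\subsection{The free surface equation on a disc.}
Let $Lu=u''+u'/r-u/r^2$, so that $\Delta_\F(u(r)\cos\theta)=(Lu)\cos\theta$. We will use the identities
\begin{equation}\label{eq:L}
\big(r^3(u/r)'\big)'=r^2Lu,\qquad u''=Lu-(u/r)'.
\end{equation}
For bounded $f$ on $(0,1)$ and $\tau>0$, let $\xi=Tf$ be the solution of
\[ \xi-\tau L\xi=f,\qquad \xi(0)=0,\qquad\xi'(1)=0. \]
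For $\tau=0$, put $Tf=f$. By the maximum principle, $T$ preserves order. Define $\xi_0=T[r]$ and $\gamma=\xi_0(1)$. From now on, $C$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $\tau$.

\begin{lemma}\label{lem:T}
We have $\gamma\ge2/(3+8\tau)$. Let $0<\eps\le1/14$, and let $f\in W^{2,\infty}(0,1)$ satisfy
\begin{equation}\label{eq:f}
f(0)=0,\qquad|f(1)-1|\le\eps,\qquad|Lf|\le\eps.
\end{equation}
Then $|f'-1|\le2\eps$, and $\xi=Tf$ satisfies $|\xi-\xi_0|\le2\eps\xi_0$ and
\begin{subequations}
\begin{gather}
\xi\ge(1-2\eps)\gamma r,\qquad(1-2\eps)\gamma(1-r^2)\le\xi'\le\tfrac32(1+2\eps)\gamma,\label{eq:T1}\\
|L\xi|+|\xi''|\le C\gamma/(1-r),\label{eq:T2}\\
\tau(\xi'-\xi/r)\le\eps r^2/6.\label{eq:T3}
\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
By \eqref{eq:L}, $|(f/r)'|\le\eps/3$. Hence $|f'-1|\le2\eps$ and $|f''|\le2\eps$. This proves the lemma for $\tau=0$.

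Let $\tau>0$. Comparison with $(3r-r^3)/(3+8\tau)$ gives the bound on $\gamma$. Comparison with $1/(1+\tau)$ and with $(2r-r^2)/(3\tau)$ gives
\begin{equation}\label{eq:Tone}
T[1]\le1/(1+\tau)\le4\gamma,\qquad\tau T[1]\le2r/3.
\end{equation}
With $k=\tau^{-1/2}$ and $I_1$ the modified Bessel function,
\begin{equation}\label{eq:xi0}
\xi_0(r)=r-\frac{I_1(kr)}{kI_1'(k)},\qquad\text{so}\qquad\xi_0'(r)=\sum_{n\ge1}a_n(1-r^{2n})\quad\text{with }a_n>0.
\end{equation}
Thus $\xi_0$ is concave and $\gamma\le\sum a_n\le3\gamma/2$. Using $2nr^{2n-1}\le1/(1-r)$, we obtain
\[ \xi_0\ge\gamma r,\qquad\gamma(1-r^2)\le\xi_0'\le\tfrac32\gamma,\qquad0\le-L\xi_0\le2\gamma/(1-r). \]

Next, if $g$ is continuous, nonnegative, and nondecreasing, then $u=Tg$ is nondecreasing. Otherwise, let $(r_1,r_2)$ be a component of $\{u'<0\}$. Since $u\ge0=u(0)$, we have $r_1>0$. Also $u'(r_1)=u'(r_2)=0$ and $u''(r_1)\le0\le u''(r_2)$. This gives the contradiction
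\[ g(r_1)\ge(1+\tau/r_1^2)u(r_1)>(1+\tau/r_2^2)u(r_2)\ge g(r_2). \]
Taking $g=2\eps r\pm(f-r)$ yields $|\xi'-\xi_0'|\le2\eps\xi_0'$. The bound on $\xi-\xi_0$ and \eqref{eq:T1} follow.

Finally, $u=L\xi=(\xi-f)/\tau$ satisfies $u-\tau Lu=Lf$, $u(0)=0$, and $u'(1)=-f'(1)/\tau$. Therefore
\[ L\xi=f'(1)L\xi_0+T[Lf]. \]
By \eqref{eq:Tone}, $|L\xi|\le C\gamma/(1-r)$ and $\tau L\xi\le2\eps r/3$. Now \eqref{eq:L} gives \eqref{eq:T2} and \eqref{eq:T3}.
\end{proof}

\section{Proof of Theorem \ref{thm:canal} and an application to troughs}\label{sec:canal}
Let $\F=(-1,1)$ and $Q=\F\times(-\infty,0)$. For $X\in\H$, define
\begin{equation}\label{eq:J}
J(X)=\inf_{\D\in\Adm}\big(K_\D[X]+|\D|\big).
\end{equation}
Since $\int_\D\chi_z=\int X$, we have
\begin{equation}\label{eq:square}
K_\D[X]+|\D|=2\int_{-1}^1X\,dx+\int_\D|\nabla(\chi-z)|^2.
\end{equation}
Using this for the lower bound, and a rectangle of depth $H$ for the upper bound, we get
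\begin{equation}\label{eq:Jbounds}
2\int_{-1}^1X\,dx\le J(X)\le2H+\frac{P[X]}{\lambda_\infty\tanh(\pi H/2)}.
\end{equation}

\subsection{A Bernoulli problem with concave data.}
The next theorem is the key step. It shows that, for concave $X$, the convexity constraint in \eqref{eq:J} does not interfere with the free boundary condition.

\begin{theorem}\label{thm:bernoulli}
Let $X\in\Cone\setminus\{0\}$. The infimum \eqref{eq:J} is attained by some $\D\in\Adm$. Let $h$ be its depth, let $\Gamma=\{|x|<1,\ z=-h(x)\}$, and let $\chi$ and $\Phi$ be the stream function and potential of $X$ in $\D$.
\begin{itemize}
\item[(a)] The function $h$ is real analytic with $h''<0$ on $(-1,1)$. Moreover, $|\nabla\Phi|=1$ on $\Gamma$ and $|\nabla\Phi|>1$ in $\D$.
\item[(b)] $\Phi$ has a locally Lipschitz extension to $Q$ with $|\nabla\Phi|\le1$ a.e.\ outside $\D$. If $h(\pm1)=0$, the same holds with $Q$ replaced by $\{z<0\}$.
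\item[(c)] $J(Y)\ge J(X)+2K_\D(X,Y-X)$ for every $Y\in\H$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: existence.} Along a minimizing sequence, the areas, and hence the depths, are bounded. The areas are also bounded away from zero, because $K_\D[X]\ge(\int X)^2/|\D|$. A subsequence of the depths therefore converges locally uniformly to a positive concave function $h$, which defines $\D\in\Adm$. The stream functions, extended by zero to the half-plane, have a weak limit point in $H^1$. This limit vanishes outside $\D$ and has trace $X$ on $\F$. By lower semicontinuity, $\D$ is a minimizer.

\emph{Step 2: $|\nabla\chi|\ge1$ in $\D$.} Suppose that $|\nabla\chi(p)|<1$ at some $p\in\D$. Let $\ell$ be the affine function tangent to $\chi$ at $p$, and put $u=\chi-\ell$. Since $X$ is not affine, $u\not\equiv0$. The harmonic function $u$ vanishes at $p$ together with its gradient, so at least four sectors of alternating sign meet at $p$.

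Two positive sectors cannot lie in the same component of the relatively open set $\{u>0\}\subset\bar\D$. Otherwise, a path joining them could be pushed into $\D$ by convexity and closed through $p$. We would obtain a Jordan curve in $\D$ on which $u\ge0$ and which encloses a negative sector, contrary to the minimum principle.

On the other hand, $u$ is concave on $\bar\F$, so $\{u>0\}\cap\bar\F$ is connected or empty. Hence some component $E$ of $\{u>0\}$ does not meet $\bar\F$. By the maximum principle, $E$ contains a point of $\B$, and $\ell=-u<0$ there. The cap $\Sigma=\bar\D\cap\{\ell<0\}$ is thus nonempty and has positive area. It is convex and $u>0$ on it, so $\Sigma\subset E$. It follows that $\ell\ge0$ on $\bar\F$. Since also $\ell(p)>0$, the canal $\D'=\D\cap\{\ell>0\}$ belongs to $\Adm$.

Define $\tilde\chi=\max(\ell,0)$ on $E$ and $\tilde\chi=\chi$ elsewhere. Then
\[ \tilde\chi=\chi-u\mathbf 1_E+\max(-\ell,0)\in H^1(\D)\cap C(\bar\D). \]
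This function agrees with $\chi$ on $\partial\D$ and vanishes on $\Sigma$, so it is a competitor for $K_{\D'}[X]$. Since $\chi-\tilde\chi\in H_0^1(\D)$ and $\nabla\ell$ is constant,
\[ \int_E\nabla\chi\cdot\nabla\ell=\int_E\nabla\tilde\chi\cdot\nabla\ell=|\nabla\ell|^2|E\setminus\Sigma|. \]
Therefore
\[ \int_E|\nabla\chi|^2\ge\int_E\big(2\nabla\chi\cdot\nabla\ell-|\nabla\ell|^2\big)=\int_E|\nabla\tilde\chi|^2-|\nabla\ell|^2|\Sigma|. \]
We conclude that $K_{\D'}[X]+|\D'|\le J(X)-(1-|\nabla\ell|^2)|\Sigma|<J(X)$, a contradiction.

\emph{Step 3: $|\nabla\chi|=1$ a.e.\ on $\Gamma$.} Stretching $\D$ and $\chi$ vertically by a factor $s$ gives a competitor with cost $s\int_\D(\chi_x^2+1)+s^{-1}\int_\D\chi_z^2$. This is smallest at $s=1$, so
\begin{equation}\label{eq:stretch}
\int_\D(\chi_z^2-\chi_x^2-1)=0.
\end{equation}
Fix $\delta>0$. At each point of $\B$ below $z=-\delta/2$, we compare $\chi$ with a harmonic function on a half-disc bounded by a supporting line. This bounds $\chi/\operatorname{dist}(\cdot,\B)$ near such points, so $\nabla\chi$ is bounded in $\D\cap\{z<-\delta\}$. The function $w=\Phi+i\chi$ is analytic in $x+iz$, and $w'=\chi_z+i\chi_x$ has nonnegative real part by Lemma \ref{lem:cone}. By the theorems of Fatou and of F.\ and M.\ Riesz \cite{Pommerenke}, $\nabla\chi$ has nontangential limits a.e.\ on $\B$. We may thus integrate by parts in $\{z<-\delta\}$, by shrinking $\D$ towards an interior point and using dominated convergence. The same approximation shows that the tangential component of $\nabla\chi$ vanishes a.e.\ on $\B$.

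The field
\[ \mathbf v=(2\chi_x\chi_z,\ \chi_z^2-\chi_x^2-1) \]
is divergence free, and $\mathbf v\cdot\n=(|\nabla\chi|^2-1)n_z$ on $\B$. The divergence theorem for $\min(z+\delta,0)\mathbf v$ gives
\[ \int_{\D\cap\{z<-\delta\}}(\chi_z^2-\chi_x^2-1)=\int_{-1}^1(h-\delta)_+\big(|\nabla\chi(x,-h(x))|^2-1\big)\,dx. \]
The integrand on the right is nonnegative by Step 2. Letting $\delta\downarrow0$ and using \eqref{eq:stretch} proves the claim.

\emph{Step 4: proof of (a).} Let $\sigma$ map the unit disc conformally onto $\D$. The function $g=(\log w')\circ\sigma$ is bounded near each point of the arc $\sigma^{-1}(\Gamma)$, and its real part vanishes a.e.\ on that arc. So $g$ extends analytically across the arc by reflection. The same holds for $w\circ\sigma$, whose imaginary part is zero on the arc and positive in the disc; by Hopf's lemma, its derivative does not vanish on the arc. Hence $\sigma'=(w\circ\sigma)'e^{-g}$ extends analytically without zeros there. Thus $\Gamma$ is an analytic curve and $w$ is analytic across it. Since $h$ is locally Lipschitz, it is analytic.

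The harmonic function $\log|\nabla\chi|$ is nonnegative, vanishes on $\Gamma$, and is not identically zero because $\chi$ is not affine. So it is positive in $\D$, and its inner normal derivative on $\Gamma$ is positive. As $\chi$ is harmonic and vanishes on $\Gamma$, that derivative is the curvature of $\Gamma$. Hence $h''<0$.

\emph{Step 5: proof of (b).} Along $\Gamma$, the function $\Phi$ is an arclength parameter, and so it extends to $\bar\Gamma$. Let $\Pi$ be the nearest-point projection onto the convex set $\bar\D$. It maps $Q\setminus\D$ into $\bar\Gamma$, because the outer normals at the other boundary points leave $Q$. If $h(\pm1)=0$, it maps all of $\{z<0\}\setminus\D$ into $\bar\Gamma$. Since $\Pi$ does not increase the length of curves, $\Phi\circ\Pi$ is the required extension.

\emph{Step 6: proof of (c).} Let $\D'\in\Adm$ and $Y\in\H$. We apply \eqref{eq:flux} to $Y$ on $\D'$, with $f$ the extended function $\Phi$, and then use (a) and (b):
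\[ K_{\D'}[Y]+|\D'|\ge-2\langle\Phi,Y'\rangle-\int_{\D'}(|\nabla\Phi|^2-1)\ge-2\langle\Phi,Y'\rangle-\int_\D(|\nabla\Phi|^2-1). \]
The last expression equals $2K_\D(X,Y)-K_\D[X]+|\D|=J(X)+2K_\D(X,Y-X)$.
\end{proof}

\subsection{The optimal canal.}
We now choose $X$ so that the flow in Theorem \ref{thm:bernoulli} is a sloshing mode.

\begin{proof}[Proof of Theorem \ref{thm:canal}]
Fix $\lambda\in(0,\lambda_\infty)$ and consider
\[ G(X)=J(X)-P[X]/\lambda,\qquad X\in\Cone. \]
By \eqref{eq:Jbounds} with $H$ large, $G$ is bounded above and tends to $-\infty$ as $P[X]\to\infty$. By the lower bound in \eqref{eq:Jbounds}, $G$ is positive at small multiples of any nonzero element of $\Cone$, while $G(0)=0$. Each $K_\D$ is sequentially weakly continuous on $\H$, so $J$ and $G$ are sequentially weakly upper semicontinuous. Therefore $G$ has a maximizer $X\in\Cone\setminus\{0\}$.

Let $\D$ be given by Theorem \ref{thm:bernoulli}, and put $Y=\lambda R_\D X$. By Lemma \ref{lem:cone}(b), $Y\in\Cone$. By Theorem \ref{thm:bernoulli}(c),
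\[ G(Y)\ge J(X)+\frac2\lambda P(Y,Y-X)-\frac1\lambda P[Y]=G(X)+\frac1\lambda P[Y-X]. \]
Hence $Y=X$. By Lemma \ref{lem:cone}(c), $\Phi$ is a fundamental mode of $\D$ and $\lambda(\D)=\lambda$. By Theorem \ref{thm:bernoulli}, $\D$ is calibrated in $Q$ with $c=1$.

Let $A=|\D|$. The canal $\D$ lies in the rectangle of depth $A$, and by Lemma \ref{lem:calib} its eigenvalue is at least that of the rectangle of depth $A/2$. This gives \eqref{eq:bounds}. Together with Lemma \ref{lem:volume}, it shows that $\lambda\mapsto A$ is an increasing convex bijection from $(0,\lambda_\infty)$ onto $(0,\infty)$. Thus a calibrated canal $\D_A$ exists for every $A$. It is the unique maximizer by Lemma \ref{lem:calib}, and so it is symmetric. Parts (a), (b), and (c) now follow from Theorem \ref{thm:bernoulli} and Lemma \ref{lem:calib}.

To prove (d), suppose first that $h_A(1)>0$. Let $k_n=n\pi/2$ and $s_n(x)=\sin k_n(x+1)$. Expand $X=\sum X_ns_n$, and $\chi=\sum\chi_n(z)s_n(x)$ for $-h_A(1)<z<0$. Then $\chi_n''=k_n^2\chi_n$, so $\chi_n'^2-k_n^2\chi_n^2$ is constant. Moreover,
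\[ \chi_n(0)=X_n,\qquad\chi_n'(0)=K_\D(X,s_n)=k_n^2(1+\tau k_n^2)X_n/\lambda. \]
The field $\mathbf v$ from Step 3 has no flux through $\B$, so $\int_{-1}^1(\chi_z^2-\chi_x^2)\,dx=2$ at these heights. With $\mu=\lambda/\lambda_\infty<1$, Parseval's identity gives
\[ 2=\sum_nk_n^2X_n^2\left(\frac{k_n^2(1+\tau k_n^2)^2}{\lambda^2}-1\right)\ge\frac4{\pi^2}\Big(\frac1{\mu^2}-1\Big)\sum_nk_n^4X_n^2. \]
In particular, $X\in H^2$ and the last sum is $\int X''^2$. On the vertical walls, $|\chi_x|\ge1$. Since $0\le\chi\le X$, we get $X'(-1)\ge1$ and $X'(1)\le-1$, so $\int X''^2\ge2$. Therefore $\mu\ge2/\sqrt{\pi^2+4}>\pi/6$. By \eqref{eq:bounds}, $\mu\le\pi A/2$, and hence $A>1/3$.

Finally, consider the containers $\D_n=(-n,n)\times(-n,0)$ with free surface $\F$. We claim that, for $\tau=0$, one of them has $\lambda(\D_n)>\pi/2$. Otherwise, their normalized fundamental modes have a local weak $H^1$ limit point $\Phi$ with
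\[ \int_\F\Phi=0,\qquad\int_\F\Phi^2=1,\qquad\int_{\{z<0\}}|\nabla\Phi|^2\le\pi/2. \]
A cosine expansion shows that $\int_Q|\nabla\Phi|^2\ge\pi/2$, with equality only if $\Phi=\pm e^{\pi z/2}\sin(\pi x/2)$ in $Q$. So $\Phi$ has this form in $Q$ and is constant for $x>1$. The traces on $x=1$ do not match, which proves the claim.

Since $S[\xi]\ge(1+\pi^2\tau/4)\int\xi^2$ for admissible $\xi$, the same $\D_n$ has $\lambda(\D_n)>\lambda_\infty$ for every $\tau$. If $A\ge A_1=|\D_n|$, then (c) and \eqref{eq:bounds} exclude $h_A(1)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trough}]
It suffices to show that the trough has fundamental eigenvalue $\Lambda(A)$, for it is then calibrated by the same function $\Phi(x,z)$ as $\D_A$. We check \eqref{eq:VF2} with $\lambda=\Lambda(A)$ for each Fourier mode $\varphi(x,z)\cos\alpha y$, where $\alpha=n\pi/l$. The case $n=0$ is known. For $n\ge1$ we have $\alpha\ge3\pi/2$, and it is enough to prove
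\begin{equation}\label{eq:trough}
\frac{\Lambda(A)}{1+\tau\alpha^2}\int_{-1}^1\varphi(x,0)^2\,dx\le\int_{\D_A}\big(|\nabla\varphi|^2+\alpha^2\varphi^2\big).
\end{equation}
Let $H=h_A(0)$. By domain monotonicity, the factor on the left is at most
\[ \frac\pi2\tanh\frac{\pi H}2\le\frac\pi2\min\Big(\frac{\pi H}2,1\Big)\le\frac{\pi H}{\sqrt{1+H^2}}. \]
By convexity, the field $(x,z+H)$ has nonnegative normal component on $\partial\D_A$. The divergence theorem for $\varphi^2(x,z+H)$ gives
\[ \frac H{\sqrt{1+H^2}}\int_{-1}^1\varphi(x,0)^2\,dx\le2\int_{\D_A}\big(\varphi^2+|\varphi||\nabla\varphi|\big)\le\Big(\frac2{\alpha^2}+\frac1\alpha\Big)\int_{\D_A}\big(|\nabla\varphi|^2+\alpha^2\varphi^2\big). \]
Since $2/\alpha^2+1/\alpha<1/\pi$, we obtain \eqref{eq:trough}.
\end{proof}

\section{Proof of Theorem \ref{thm:3D}}\label{sec:3D}
Throughout this section, $0<\eps<\eps_0$, where $\eps_0$ is a sufficiently small absolute constant, and $\lambda=\eps/\gamma$. We construct a container with this eigenvalue that is calibrated in the half-space by $\Phi_1=\psi\cos\theta$ and $\Phi_2=\psi\sin\theta$, with $c=2$. The energy density is
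\[ e=\psi_r^2+\psi_z^2+\psi^2/r^2. \]

\subsection{A fixed-point problem.}
The unknowns are the slope $t=-h'$ of the bottom and the trace $f=\psi(\cdot,0)$. For functions on $[0,1)$, we use a H\"older norm at the scale of the local depth:
\[ \|g\|_*=\sup|g|+\sup_{0<|r-s|\le\eps(1-r)}\big(\eps(1-r)\big)^{1/2}\frac{|g(r)-g(s)|}{|r-s|^{1/2}}. \]
It satisfies $\|g_1g_2\|_*\le\|g_1\|_*\|g_2\|_*$ and $\|g\|_*\le\sup|g|+C\eps\sup(1-r)|g'|$. Let $\KK$ be the set of pairs $(t,f)$ such that $f$ satisfies \eqref{eq:f} and
\[ \eps r/2\le t(r)\le2\eps r,\qquad\|t'\|_*\le2\eps. \]
This is a nonempty, compact, convex subset of $C[0,1]^2$. For $(t,f)\in\KK$, put
\[ h(r)=\int_r^1t,\qquad\D_*=\{r<1,\ -h(r)<z<0\},\qquad\xi=Tf,\qquad\zeta=\lambda\xi. \]
Then $\D_*$ is a Lipschitz domain and $\eps(1-r^2)/4\le h\le\eps(1-r^2)$. Lemma \ref{lem:T} gives
\begin{equation}\label{eq:zeta}
\begin{gathered}
\zeta\ge(1-2\eps)\eps r,\qquad\zeta'\ge(1-2\eps)\eps(1-r^2),\\
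\|\zeta'\|_*\le\tfrac32\eps+C\eps^2,\qquad|L\zeta|\le C\eps/(1-r).
\end{gathered}
\end{equation}

We first record what the conditions $\partial_\n\psi=0$ and $e=2$ require on the bottom. Writing $\psi=rq$ and $\nabla\psi=U\cdot(1,t)$ there, we need
\begin{equation}\label{eq:ode}
U=\sqrt{\frac{2-q^2}{1+t^2}},\qquad(rq)'=(1+t^2)U.
\end{equation}
As a differential equation for $rq$, this has the subsolution $r$ and the supersolution $r+\eps^2r^3$. Solving from $r=\delta$ and letting $\delta\downarrow0$ gives a solution with $1\le q\le1+\eps^2r^2$. It is unique, since the right-hand side decreases with $q$. We take \eqref{eq:ode} as the definition of $q$ and $U$.

Both $q-1$ and $U-1$ are $O(\eps^2r^2)$. Hence
\[ q'=\frac{(1+t^2)U-q}r\qquad\text{and}\qquad U'=-\frac{qq'+U^2tt'}{(1+t^2)U} \]
are $O(\eps^2r)$. Differentiating the quotients now shows that $q'$ and $(q-U)/r$ have Lipschitz constants $O(\eps^2)$. Consequently $\|U'\|_*\le C\eps^2$, and
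\[ g=\frac{q-U}r-U'\qquad\text{satisfies}\qquad g(0)=0,\quad\|g\|_*\le C\eps^2. \]

Our candidate for $\psi_z$ is defined by a mixed boundary value problem. Let $B(r,z)\cos\theta\in H^1(\D_*)$ be the unique weak solution of
\begin{equation}\label{eq:B}
\Delta(B\cos\theta)=0\ \text{ in }\D_*,\qquad B=\zeta\ \text{ on }z=0,\qquad B_z-tB_r=g\ \text{ on }z=-h.
\end{equation}
The last condition is of Neumann type, since $(-t,1)$ is normal to the bottom.

\begin{lemma}\label{lem:B}
The function $\beta=B-\zeta$ is locally $C^{1,1/2}$ up to the top and bottom for $0\le r<1$. It satisfies $\beta(0,z)=0$ and
\[ |\nabla\beta|\le C\eps^2\ \text{ in }\D_*,\qquad\big\|(\nabla\beta)(r,-h(r))\big\|_*\le C\eps^2. \]
\end{lemma}
\begin{proof}
The function $u=\beta\cos\theta$ vanishes on the top and satisfies $|\Delta u|\le C\eps/(1-r)$. On the bottom, $u_z-tu_r=(g+t\zeta')\cos\theta$, where $\|g+t\zeta'\|_*\le C\eps^2$. Consider the Lipschitz function
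\[ b=M\eps^2|z|-M_1\eps\frac{z^2}{1-r^2}. \]
It vanishes on the top and satisfies $-\Delta b\ge M_1\eps/(1-r)$. On the bottom, $tb_r-b_z\ge(M-3M_1)\eps^2$. Choose the absolute constants $M_1$ and then $M$ large, and test the weak formulation with $(\pm u-b)_+$. The weight $1/(1-r)$ causes no difficulty, because $\|v/h\|_{L^2}\le\|v_z\|_{L^2}$ for functions $v$ vanishing on the top. We obtain $|u|\le b\le M\eps^2|z|$.

Fix $r_0\in[0,1)$ and put $\rho=\eps(1-r_0)$. Take the part of $\D_*$ beneath the disc of radius $4\rho$ about $(r_0,0)$, and magnify it by $1/\rho$. We obtain a slab with a flat top, a uniformly $C^{1,1}$ bottom, and thickness between two positive absolute constants. On such a slab, the local Schauder estimates for the Dirichlet and Neumann problems \cite[Section 8.11]{GT}, \cite[Chapter 5]{Lieberman} state that a weak solution $v$ vanishing on the top satisfies
\[ \|v\|_{C^{1,1/2}(\text{slab of half the radius})}\le C\big(\|v\|_{L^\infty}+\|\Delta v\|_{L^\infty}+\|\partial_\n v\|_{C^{1/2}(\text{bottom})}\big). \]
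For the rescaled function $v=u/\rho$, all three terms on the right are $O(\eps^2)$. For the last term near the axis, we use that $g+t\zeta'$ vanishes at $r=0$. Restricting to $\theta=0$ proves the estimates. Continuity of $u$ on the axis gives $\beta(0,z)=0$.
\end{proof}

Define a new pair $(\hat t,\hat f)$ by
\begin{equation}\label{eq:map}
\hat t(r)=\frac{B(r,-h(r))}{U(r)},\qquad L\hat f=-B_z(r,0),\quad\hat f(0)=0,\quad\hat f(1)=q(1).
\end{equation}

\begin{lemma}\label{lem:fixed}
The map $(t,f)\mapsto(\hat t,\hat f)$ has a fixed point in $\KK$. At a fixed point, $|t'-\zeta'|\le C\eps^2$.
\end{lemma}
\begin{proof}
The derivative of $B(r,-h(r))$ is $\zeta'+\beta_r+t\beta_z$. By Lemma \ref{lem:B} and the bounds on $U$, we have $\|\hat t'-\zeta'\|_*\le C\eps^2$ and $\hat t(0)=0$. Also $|L\hat f|\le C\eps^2$ and $|\hat f(1)-1|\le\eps^2$. By \eqref{eq:zeta}, the map sends $\KK$ into itself.

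Suppose that $(t_n,f_n)\to(t,f)$ in $\KK$. Then $\zeta_n\to\zeta$ uniformly, and $t_n'\to t'$ locally uniformly on $[0,1)$. By compactness and uniqueness for \eqref{eq:ode}, $q_n\to q$ and $U_n\to U$ uniformly. Hence $g_n\to g$ pointwise and boundedly. The functions $B_n\cos\theta$ have uniformly bounded gradients and, away from the rim, uniform $C^{1,1/2}$ bounds. Every subsequential limit is therefore the weak solution of the limiting problem \eqref{eq:B}. It follows that the map is continuous, and Schauder's fixed-point theorem applies.
\end{proof}

\subsection{The fixed point gives a calibrated container.}
From now on, $(t,f)$ is a fixed point. In $\D_*$, define
\[ \psi(r,z)=rq(r)+\int_{-h(r)}^zB(r,z')\,dz'. \]

\begin{lemma}\label{lem:mode}
The pairs $(\psi\cos\theta,\xi\cos\theta)$ and $(\psi\sin\theta,\xi\sin\theta)$ solve \eqref{eq:slosh} on $\D_*$. Moreover, $e=2$ on the bottom, and $e>2$ in $\D_*\cap\{r>0\}$.
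\end{lemma}
\begin{proof}
Since $B=tU$ on the bottom, \eqref{eq:ode} gives
\begin{equation}\label{eq:psir}
\psi_z=B,\qquad\psi_r=U+\int_{-h}^zB_r\,dz',\qquad\psi_r+\frac\psi r=U+q+\int_{-h}^z\Big(B_r+\frac Br\Big)dz'.
\end{equation}
On the bottom, $\nabla\psi=U\cdot(1,t)$ is tangential and $e=(1+t^2)U^2+q^2=2$.

The form $-B_z\,dr+(B_r+B/r)\,dz$ is closed, because $LB+B_{zz}=0$. Along the bottom, where $dz=t\,dr$, it equals
\[ \Big(-g+\frac{t^2U}r\Big)dr=(U+q)'\,dr. \]
By \eqref{eq:psir}, the function $\psi_r+\psi/r$ is therefore a primitive of this form. Its $r$-derivative is $L\psi$, so $L\psi=-B_z=-\psi_{zz}$, up to and including $z=0$. Thus the Lipschitz functions $\psi\cos\theta$ and $\psi\sin\theta$ are harmonic off the axis, and hence in $\D_*$. Also, $\psi(\cdot,0)$ solves the problem that defines $\hat f$ in \eqref{eq:map}. So $\psi(\cdot,0)=f$. Since $\psi_z(\cdot,0)=\lambda\xi$ and $\xi=Tf$, all the equations in \eqref{eq:slosh} hold.

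By Lemma \ref{lem:B}, $B_r=\zeta'+O(\eps^2)$, $B/r=\zeta/r+O(\eps^2)$, and $B_z=O(\eps^2)$. It follows that $\psi_r$ and $\psi/r$ are both $1+O(\eps^2)$. Using \eqref{eq:zeta},
\[ \tfrac12e_z=\psi_rB_r+BB_z+\frac\psi r\cdot\frac Br=\zeta'+\frac\zeta r+O(\eps^2)\ge\frac\eps2. \]
Hence $e>2$ above the bottom.
\end{proof}

\begin{lemma}\label{lem:fundamental}
We have $\lambda(\D_*)=\lambda$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:VF2} decouples over Fourier modes in $\theta$. So it suffices to show that the quotient in \eqref{eq:VF} is at least $\lambda$ on pairs $(\varphi(r,z)\cos m\theta,\eta(r)\cos m\theta)$. For fixed profiles and $m\ge1$, the quotient increases with $m$. Only $m=1$ and $m=0$ need to be considered.

For $m=1$, the infimum $\tilde\lambda$ is attained, by the direct method and the compactness of the trace. Replacing the profiles by their absolute values, we may take them nonnegative. After scaling, the minimizer $(\tilde\Phi,\tilde\xi)$ solves \eqref{eq:slosh} with eigenvalue $\tilde\lambda$. Write $\xi_1=\xi\cos\theta$. Testing each of the two systems with the solution of the other gives
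\[ \tilde\lambda\langle\Phi_1,\tilde\xi\rangle=\lambda\langle\tilde\Phi,\xi_1\rangle,\qquad\langle\Phi_1,\tilde\xi\rangle=S(\xi_1,\tilde\xi)=\langle\tilde\Phi,\xi_1\rangle. \]
Since $f>0$ for $r>0$, we have $\langle\Phi_1,\tilde\xi\rangle>0$. Hence $\tilde\lambda=\lambda$.

For $m=0$, put $X(r)=\int_0^r\eta s\,ds$ and $\|\eta\|^2=\int_0^1\eta^2r\,dr$. Since $X(1)=0$, we have $X(r)=\int_0^1\eta(s)(\mathbf 1_{s<r}-r^2)s\,ds$, and so
\[ X(r)^2\le\tfrac12r^2(1-r^2)\|\eta\|^2. \]
Let $\chi=X(r)(1+z/h(r))$, which vanishes on the bottom and on the axis. As in \eqref{eq:flux},
\[ \int_0^1\varphi(r,0)\eta\,r\,dr=\iint(\chi_r\varphi_z-\chi_z\varphi_r)\,dr\,dz. \]
By Lemma \ref{lem:fixed} and \eqref{eq:zeta}, $h\ge(1-C\eps)\eps(1-r^2)/2$. Since $\chi_z=X/h$ and $|\chi_r|\le r|\eta|+t|X|/h$, we get
\[ \iint\frac{|\nabla\chi|^2}r\,dr\,dz\le\int_0^1\frac{(1+2t^2)X^2}{rh}\,dr+2\eps\|\eta\|^2\le\frac{1+C\eps}{2\eps}\|\eta\|^2. \]
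The first nonzero Neumann eigenvalue of the unit disc exceeds $3$, so $S[\eta]\ge2\pi(1+3\tau)\|\eta\|^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:T}, the quotient in \eqref{eq:VF} is at least
\[ \frac{2\eps(1+3\tau)}{1+C\eps}=\frac{2\gamma(1+3\tau)}{1+C\eps}\,\lambda\ge\frac{4}{3(1+C\eps)}\,\lambda>\lambda. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:extension}
The function $\psi$ extends to $\{z\le0\}$ so that $\Phi_1$ and $\Phi_2$ are Lipschitz, $e\le2$ a.e.\ outside $\D_*$, and $\psi(r,0)=f(1)$ for $r\ge1$.
\end{lemma}
\begin{proof}
In the region $0<r\le2$, we make $\psi$ constant along the outer normals to the bottom. The normal from $(s,-h(s))$, with $0<s\le\min(r,1)$, reaches the radius $r$ at the height
\[ Z(s)=-h(s)-d,\qquad d=\frac{r-s}{t(s)}. \]
For fixed $r$, we have $Z'=(1+t^2+dt')/t$, where $t$ and $t'$ are evaluated at $s$. Put $\nu=(r-s)/s$, so that $d\le2\nu/\eps$. By Lemma \ref{lem:fixed} and \eqref{eq:zeta}, $t'\ge-C\eps^2$ everywhere and $t'\ge0$ on $[0,1/2]$. Therefore
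\begin{equation}\label{eq:normals}
t'(s)<0\quad\Longrightarrow\quad\nu\le3\ \text{ and }\ d|t'(s)|\le C\eps\nu.
\end{equation}
Thus $Z'>0$, and $Z\to-\infty$ as $s\downarrow0$. The equation $z=Z(s)$ defines $s(r,z)$ for $z\le Z(\min(r,1))$. For $r\le1$ this is exactly the region below the bottom. For $1<r\le2$ and $z>Z(1)$, we put $s=1$.

Define $\psi(r,z)=sq(s)$. This is continuous and agrees with the previous definition on the bottom. Where $s=1$, we have $e=q(1)^2/r^2\le2$. Where $s<1$, we have $\nabla s=(1,t)/(1+t^2+dt')$, and \eqref{eq:ode} gives
\[ e=(2-q^2)\Big(\frac{1+t^2}{1+t^2+dt'}\Big)^2+\frac{q^2}{(1+\nu)^2}, \]
with $q=q(s)$. If $t'\ge0$, then $e\le2$. If $t'<0$, then \eqref{eq:normals} and $q\ge1$ give
\[ e\le(2-q^2)(1+C\eps\nu)+q^2(1-\nu/4)\le2. \]
Finally, for $r>2$ we put $\psi(r,z)=\psi(2,z)$, which preserves the bound $e\le2$. The resulting functions $\Phi_1$ and $\Phi_2$ are continuous and piecewise $C^1$ with bounded gradients, so they are Lipschitz.
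\end{proof}

\subsection{Comparison with an arbitrary free surface.}

\begin{proof}[Proof of Theorem \ref{thm:3D}]
By Lemmas \ref{lem:mode}, \ref{lem:fundamental}, and \ref{lem:extension}, for every $\lambda\in(0,\eps_0/\gamma)$ there is a container $\D_*$ with eigenvalue $\lambda$ that is calibrated in the half-space. Its volume lies between $\pi\eps/8$ and $\pi\eps/2$. By Lemma \ref{lem:volume}, every volume $V<V_0=\pi\eps_0/8$ occurs. We take $\D^V$ to be the corresponding $\D_*$.

Let $\D$ be any container with $|\F|=\pi$ and $|\D|\le V$. Extend $f$ and $\xi$ by their values at $1$ to $r>1$, and put $\xi_1=\xi\cos\theta$ and $\xi_2=\xi\sin\theta$. Let $\Xi(r)=\int_0^r\xi$. The $C^1$ function $p\mapsto\int_\F\Xi(|\cdot-p|)$ tends to infinity with $|p|$, so it has a minimum on $\R^2$. Translate $\D$ so that the minimum is at the origin. Then $\int_\F\xi_1=\int_\F\xi_2=0$. Summing \eqref{eq:VF2} over the pairs $(\Phi_j,\xi_j)$ gives
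\begin{equation}\label{eq:W}
\lambda(\D)\int_\F W\le\int_\D e,\qquad W(r)=2f\xi-\xi^2-\tau\Big(\xi'^2+\frac{\xi^2}{r^2}\Big).
\end{equation}
The integral of $W$ over the unit disc is the constant $N$ of Lemma \ref{lem:calib}.

Clearly $W(r)\ge W(1)$ for $r\ge1$. For $0<r<1$, \eqref{eq:T1} gives $0\le\xi'\le2\xi/r$. Using $\xi-\tau L\xi=f$ and then \eqref{eq:T3}, we find
\[ \big(W+2\tau\xi'^2\big)'=2f'\xi-\frac{2\tau}r\Big(\xi'-\frac\xi r\Big)\Big(\xi'+\frac\xi r\Big)\ge(2f'-\eps)\xi>0. \]
Since $\tau\xi'(1)=0$, it follows that $W(r)<W(1)$ for $r<1$. As $|\F|=\pi$, we conclude that $\int_\F W\ge N$, with equality only if $\F$ is the unit disc.

Combining this with \eqref{eq:W} and the second inequality in \eqref{eq:calib} yields
\[ N\lambda(\D)\le\lambda(\D)\int_\F W\le N\lambda(\D^V)+2\big(|\D|-V\big)-\int_{\D^V\setminus\D}(e-2). \]
Hence $\lambda(\D)\le\lambda(\D^V)$. Equality forces $\F$ to be the unit disc and $\D=\D^V$.
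\end{proof}

\section{Asymptotics}\label{sec:asymp}
We now relate the exact optimizers to the shallow-water ones. Let $k=\sqrt{\bond}$, let $\xi_0$ be given by \eqref{eq:xi0}, and put
\[ X_0(x)=\frac{1-x^2}2-\frac1{k^2}\Big(1-\frac{\cosh kx}{\cosh k}\Big). \]
For $\tau=0$, we take $\xi_0=r$ and $X_0=(1-x^2)/2$.

\begin{theorem}\label{thm:asymp}
As $A\to0$ and $V\to0$, uniformly in $\tau\ge0$,
\begin{gather*}
\|h_A-\Lambda(A)X_0\|_{L^1(-1,1)}=O(A^2),\qquad\Lambda(A)=\frac{A\,(1+O(A))}{\int_{-1}^1X_0\,dx},\\
h^V(r)=(1+O(V))\,\lambda(\D^V)\int_r^1\xi_0,\qquad\lambda(\D^V)=\frac{V\,(1+O(V))}{\pi\int_0^1\xi_0r^2\,dr}.
\end{gather*}
\end{theorem}
\begin{proof}
Let $\lambda=\Lambda(A)$, and let $X$ be the maximizer of $G$ that defines $\D_A$. By \eqref{eq:bounds}, $\lambda/\lambda_\infty=O(A)$. Choose $H=O(A)$ with $\lambda_\infty\tanh(\pi H/2)=2\lambda$. Then $G(X)>0$ and \eqref{eq:Jbounds} give $P[X]\le4\lambda H$. Since $P[Y]\ge(2\lambda_\infty/\pi)\int Y'^2$ for all $Y\in\H$, we get $\int X'^2=O(A^2)$, and so $\int XX'^2=O(A^3)$.

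Using the canal of depth $X$ and the trial function $X(x)+z$ in \eqref{eq:J}, we find
\[ J(X)\le2\int X+\int XX'^2=2\int X+O(A^3). \]
By \eqref{eq:square}, $\|X-h_A\|_{L^1}\le\int_{\D_A}|\chi_z-1|=O(A^2)$. Next, $X_0\in\Cone$ and $P(X_0,Y)=\int Y$ for all $Y\in\H$. Hence
\[ \lambda P[X_0]\le G(\lambda X_0)\le G(X)\le\lambda P[X_0]-P[X-\lambda X_0]/\lambda+O(A^3). \]
This gives $\|(X-\lambda X_0)'\|_{L^2}=O(A^2)$, and the two statements about canals follow.

In three dimensions, $\eps$ is comparable to $V$. Lemmas \ref{lem:T} and \ref{lem:fixed} give $t=(1+O(\eps))\lambda\xi_0$. The remaining statements follow from $h=\int_r^1t$ and $V=\pi\int_0^1tr^2\,dr$.
\end{proof}

For $\tau=0$, the leading terms are Troesch's parabola and paraboloid, with eigenvalues $3A/2$ and $4V/\pi$.

\section{Discussion}\label{sec:disc}
We have solved the isoperimetric sloshing problem, with surface tension and without the shallow-water approximation, for canals of every area lying beneath their free surface. We have also found the exact optimizer among all three-dimensional containers of given free surface area and sufficiently small volume. In these cases, no baffle, submerged obstacle, or loss of symmetry can raise the fundamental frequency above that of a simple basin. The following cases remain open.

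\begin{enumerate}
\item For containers lying beneath a disc, we do not know whether a maximizer exists when $V\ge V_0$. The cutting argument in Theorem \ref{thm:bernoulli} uses a stream function, which the modes $\psi\cos\theta$ do not have. If the free surface may vary and overhanging walls are allowed, the examples in \cite{KK} suggest that the disc ceases to be optimal at large volumes.

\item For large $A$, the proof of Theorem \ref{thm:canal}(d) shows that some canals extending beyond their free surface have a higher frequency than $\D_A$. Lemma \ref{lem:cone} does not apply to these canals, and we have not determined the best one.

\item For a pinned contact line, the optimal shallow canal for transverse sloshing is not convex \cite{THO2}. The corresponding exact problem seems to need a different method.
\end{enumerate}

\end{document}
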